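\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{swan}{Stickelberger--Swan Theorem}

\title{\Large\bfseries A Short Proof of Bluher's Swan-like Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bluher found the parity of the number of irreducible factors of
$x^n+\sum_{i\in S}x^i+1\in\F_2[x]$ when $n$ is odd and each $i\in S$
is either odd and less than $n/3$, or congruent to $n$ modulo~$4$.
We give a short proof of this theorem. The critical points of an
integer lift come in pairs $\pm\beta$, and each pair contributes to
the discriminant a factor that is $1$ modulo~$4$. The discriminant
modulo~$8$ is then determined by a single sum, whose terms are all
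zero. The same calculation gives the parity for an arbitrary set $S$
of odd exponents.
\end{abstract}

\section{Introduction}

Arithmetic in $\F_{2^n}$ is often carried out in the basis
$1,\alpha,\ldots,\alpha^{n-1}$, where $\alpha$ is a root of an
irreducible polynomial $f\in\F_2[x]$. For odd $n$, Ahmadi and Menezes
\cite{AM1} showed that $1$ is the only basis element of nonzero trace
exactly when every nonconstant term of $f$ has odd degree. Searching
for sparse polynomials of this kind, they noticed that for
$n\equiv\pm3\pmod 8$ the second largest exponent was never below $n/3$.
Bluher \cite{Bluher} accounted for this with the following result.

\begin{theorem}[Bluher]
Suppose that $n$ is odd and
\begin{equation}\label{Sdef}
S\subset\{\,i: i\text{ odd},\ 0<i<n/3\,\}\cup
\{\,i: i\equiv n\ (\mathrm{mod}\ 4),\ 0<i<n\,\}.
\end{equation}
Then $f=x^n+\sum_{i\in S}x^i+1\in\F_2[x]$ has distinct roots. The number
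of its irreducible factors is odd for $n\equiv\pm1\pmod8$ and even for
$n\equiv\pm3\pmod8$.
\end{theorem}

We give a simpler proof, which is contained in Section~\ref{proofSec}.
Section~\ref{boundSec}, which the proof does not need, shows what
happens beyond the bound $n/3$.

Like the earlier proofs, ours follows Swan \cite{Swan} in computing
the discriminant of an integer lift $F$ modulo~$8$. Bluher does this
by row reduction of a Sylvester matrix built from $F$ and $nF-xF'$.
The closest earlier work, and the simplest proof we know of, is that
of Ahmadi and Menezes \cite{AM2}. As we recall their argument, it
expands the product of $nF-xF'$ over the roots of $F$; the same method
is written out for a related family in \cite[Section~3]{Kap}.
The factors of that product are constant only modulo~$2$, so the
expansion has to be carried to second order. This produces sums over
pairs of roots and pairs of exponents, which are converted to power
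sums and evaluated by Newton's formula.

We take the product over the roots of $F'$ instead, and group them in
pairs $\pm\beta$. Each pair gives a factor $(1+2u)(1-2u)=1-4u^2$, so
modulo~$8$ there are no second-order terms at all. No matrices,
recurrences or case distinctions are needed. The pairing is the new
step. The polynomial $nF-xF'$ is taken from \cite{Bluher}, and the use
of vanishing power sums from \cite{AM2}.

\section{Discriminants and power sums}\label{discSec}

We use three classical facts. First, let $F$ be monic of degree $n$,
with roots $\alpha$, and let $\beta$ run over the roots of $F'$, all
counted with multiplicity. Since
$F'(\alpha)=n\prod_\beta(\alpha-\beta)$ and $n(n-1)$ is even,
\begin{equation}\label{crit}
(-1)^{n(n-1)/2}\disc(F)=\prod_\alpha F'(\alpha)=n^n\prod_\beta F(\beta).
\end{equation}

Second, let $p_i$ be the $i$th power sum and $e_k$ the $k$th elementary
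symmetric function of some numbers. By the fundamental theorem on
symmetric polynomials, $p_i$ is an integer combination of products
$e_{k_1}\cdots e_{k_r}$ with $k_1+\cdots+k_r=i$. When $i$ is odd, each
such product has an odd index. Hence:
\begin{enumerate}
\item[(P)] If $i$ is odd and $e_k=0$ for all odd $k\le i$, then $p_i=0$.
\end{enumerate}

The third fact is \cite[Corollary~3]{Swan}, together with the remark
that forming the discriminant commutes with reduction modulo~$2$.

\begin{swan}
Let $F\in\Z[x]$ be monic of degree $n$ with odd discriminant. Then
$F\bmod 2$ has distinct roots, and the number of its irreducible
factors in $\F_2[x]$ is congruent to $n$ modulo~$2$ if and only if
$\disc(F)\equiv1\pmod8$.
\end{swan}

\section{Proof of the theorem}\label{proofSec}

Write $n=2m+1$ and $T=\{\,i\in S: (n-i)/2\text{ is odd}\,\}$. The
hypothesis (\ref{Sdef}) says that the elements of $S$ are odd and those
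of $T$ are less than $n/3$. Lift $f$ to
\[
F(x)=x^n+n\sum_{i\in S}x^i+1\in\Z[x].
\]
Then $F'(x)=nP(x^2)$, where
\[
P(y)=y^m+\sum_{i\in S}i\,y^{(i-1)/2}=\prod_{j=1}^m(y-\beta_j^2).
\]
The $\beta_j$ are algebraic integers because $P$ is monic, and the roots
of $F'$ are $\pm\beta_1,\ldots,\pm\beta_m$. Let $p_i$ and $e_k$ be the
power sums and elementary symmetric functions of
$\beta_1^2,\ldots,\beta_m^2$.

We have
\[
F(x)-\frac{x}{n}F'(x)=1+2H(x),\qquad\text{where }
H(x)=\sum_{i\in S}\frac{n-i}{2}\,x^i\in\Z[x].
\]
As $H$ is an odd function, $F(\pm\beta_j)=1\pm2H(\beta_j)$. So
(\ref{crit}) becomes
\[
\disc(F)=(-1)^m n^n\prod_{j=1}^m\bigl(1-4H(\beta_j)^2\bigr).
\]
Since $H(x)^2\equiv\sum_{i\in T}x^{2i}\pmod2$ and $n^2\equiv1\pmod 8$,
this gives
\begin{equation}\label{main}
\disc(F)\equiv(-1)^m n\Bigl(1+4\sum_{i\in T}p_i\Bigr)\pmod8.
\end{equation}
(The congruence is obtained among algebraic integers. Both sides lie
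in $\Z$, so it holds in $\Z$.)

Suppose that $k$ is odd and $e_k\ne0$. Then $y^{m-k}$ occurs in $P$, so
$n-2k\in T$. Thus $n-2k<n/3$, that is, $k>n/3$. Every $i\in T$ is odd and
less than $n/3$, so (P) gives $p_i=0$.

Therefore $\disc(F)\equiv(-1)^m n\pmod 8$. This is $1$ for
$n\equiv\pm1\pmod8$ and $5$ for $n\equiv\pm3\pmod8$, and the
Stickelberger--Swan Theorem finishes the proof.\qed

\section{The bound $n/3$}\label{boundSec}

The derivation of (\ref{main}) used only that the exponents are odd.
Evaluating the sum in general shows that the $3$ in $n/3$ comes from a
cube. The evaluation is a residue calculation; residues were used
earlier by B.~Conrad and K.~Conrad \cite{CC} to study the parity of the
number of factors in characteristic~$2$.

\begin{proposition}
Let $n$ be odd, let $S$ be any set of odd integers $i$ with $0<i<n$,
and define $f$ and $T$ as before. In $\F_2[x]$, put
$E=\sum_{i\in T}x^i$, and let $Q$ be the quotient when $E^3$ is divided
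by $f+1$. Then $f$ has distinct roots. The number of its irreducible
factors has the parity stated in the theorem if $Q(0)=0$, and the
opposite parity if $Q(0)=1$.
\end{proposition}

\begin{proof}
By (\ref{main}) and the Stickelberger--Swan Theorem, it is enough to
show that $\sum_{i\in T}p_i\equiv Q(0)\pmod 2$. In $\Z[[1/y]]$ we have
\[
\frac{yP'(y)}{P(y)}=\sum_{j=1}^m\frac1{1-\beta_j^2/y}
=\sum_{k\ge0}p_ky^{-k}.
\]
Put $y=x^2$ and reduce modulo~$2$. Then $xP(x^2)=f+1$. Also
$x^3P'(x^2)=m(f+1)+E$, because for $i\in S$ the parity of $(i-1)/2$
differs from that of $m$ exactly when $i\in T$. Hence
\[
\sum_{k\ge0}p_kx^{-2k}=m+\frac{E}{f+1}\qquad\text{in }\F_2[[1/x]].
\]
Multiply by $E^2=\sum_{i\in T}x^{2i}$ and compare constant terms. The
left side gives $\sum_{i\in T}p_i$. Since $E(0)=0$, the right side gives
the constant term of $E^3/(f+1)$, which is $Q(0)$.
\end{proof}

Under (\ref{Sdef}) we have $\deg(E^3)<n$, so $Q=0$. Now suppose that $3$
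divides $n$, and add $x^{n/3}$ to any polynomial covered by the theorem.
As $(n-n/3)/2=n/3$ is odd, the new exponent belongs to $T$. Then
$\deg(E^3)=n$ and $Q=1$, so the parity is always reversed. Bluher's
example of sharpness, the irreducible trinomial $x^{21}+x^7+1$, is an
instance of this.

\begin{thebibliography}{9}

\bibitem{AM1} O.~Ahmadi and A.~Menezes, On the number of trace-one
elements in polynomial bases for $\F_{2^n}$,
{\it Des. Codes Cryptogr.} {\bf 37} (2005), 493--507.

\bibitem{AM2} O.~Ahmadi and A.~Menezes, Irreducible polynomials of
maximum weight, {\it Util. Math.} {\bf 72} (2007), 111--123.

\bibitem{Bluher} A.~W.~Bluher, A Swan-like theorem,
{\it Finite Fields Appl.} {\bf 12} (2006), 128--138;
arXiv:math/0406538.

\bibitem{CC} B.~Conrad and K.~Conrad, The M\"obius function and the
residue theorem, {\it J. Number Theory} {\bf 110} (2005), 22--36.

\bibitem{Kap} G.~Kapetanakis, A Swan-like note for a family of binary
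pentanomials, arXiv:1812.04294.

\bibitem{Swan} R.~G.~Swan, Factorization of polynomials over finite
fields, {\it Pacific J. Math.} {\bf 12} (1962), 1099--1106.

\end{thebibliography}
\end{document}
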